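\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{On the density of arbitrary integral functionals of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\xi$ be a L\'evy process in $\R^d$ and let $g:\R^d\to\R^n$ be any Borel function. We consider
\[
I_T:=\int_0^T g(\xi_s)\,\dd s,
\]
where $T$ is deterministic, exponential or infinite. If $\xi$ has bounded transition densities, we prove that $I_T$ has a lower semicontinuous density outside the event on which the values $g(\xi_s)$ satisfy a linear relation (an affine one, if $T$ is deterministic and finite). No regularity of $g$ is needed, and no symmetry or sector condition on $\xi$. In particular, a real integral functional never has a singular continuous part. If the transition densities merely exist, perpetual integrals still have no atoms off $0$, but we show by an example that they can have a singular continuous part. The main result extends to Markov processes whose symmetric part is ultracontractive.

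\bigskip
\noindent{\it Keywords:} L\'evy processes, perpetual integrals, occupation times, exponential functionals, absolute continuity, time changes.

\medskip
\noindent{\it AMS subject classifications: 60G51, 60J55, 60G30}
\end{abstract}

\section{Introduction}

Let $\xi=(\xi_t,t\ge0)$ be a L\'evy process in $\R^d$, started from $0$ under $\PP$. Its law is described by the exponent $\Psi$ in $\EE[e^{iz\cdot\xi_t}]=e^{-t\Psi(z)}$, which has the form
\[
\Psi(z)=i\gamma\cdot z+\frac12z\cdot\Sigma z+\int_{\R^d}\Big(1-e^{iz\cdot x}+iz\cdot x\one_{\{|x|<1\}}\Big)\Pi(\dd x).
\]
Here $\Sigma$ is the Gaussian covariance and $\Pi$ the L\'evy measure. We write $\ee_q$ for an independent exponential time of rate $q$, with $\ee_0=\infty$. For a Borel function $g:\R^d\to\R^n$, put
\[
I_t=\int_0^tg(\xi_s)\,\dd s,\qquad C_t=\int_0^t|g(\xi_s)|\,\dd s.
\]
The variable $I_t$ is defined when $C_t<\infty$, and $I_\infty$ is defined when all the $I_t$ are defined and converge in $\R^n$. Any event involving one of these variables includes the requirement that it be defined. We therefore need no criterion for convergence, a subject treated in \cite{BDK,DK}.

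Our question is whether these variables have densities. For $g(x)=e^x$ the answer is due to Carmona et al.\ \cite{CPY} and Bertoin et al.\ \cite{BLM} when $q=0$, and to Pardo et al.\ \cite{PRS} when $q>0$. Patie and Savov \cite{PS} later determined the smoothness of the density; see also \cite{BLRR} and the survey \cite{MS}. This theory rests on self-similarity and on the Mellin transform. Neither tool is available for other $g$, although $I_{\ee_q}$ then represents objects as basic as the time spent in a set, or the lifetime of a time-changed L\'evy process.

General integrands have been studied mainly by the stratification method, see Davydov et al.\ \cite{DLS}. Lifshits \cite{Li} obtained a density for $I_1$ when $\Pi$ is infinite and absolutely continuous and $g$ is locally Lipschitz with a non-degenerate derivative. Davydov and Sun \cite{DS} treated occupation times of real Brownian motion and diffusions. Bertoin et al.\ \cite{BLM} considered $I_\infty$ for $d=n=1$. They excluded atoms under conditions on the support of $g$ or on the regularity of points. They obtained a density under conditions ensuring that a jump changes the value of $g$, for instance when $\Pi$ is infinite and $g$ is strictly monotone near $0$. Their Example 3.2 shows that compound Poisson processes with drift produce atoms, so some assumption on $\xi$ is necessary. For Markov chains, the joint density of the occupation times was computed by Brydges et al.\ \cite{BHK}.

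Here we remove all assumptions on $g$. If $\xi$ has bounded transition densities, the only obstruction to a density is a linear or affine relation between the values of $g$ along the path. This holds in all dimensions $d$ and $n$, for all three horizons, and it gives the full Lebesgue decomposition of the law. The hypothesis involves $\re\Psi$ only, so the drift may dominate the noise at every small scale. We also show that the word ``bounded'' cannot be deleted.

The proof uses resolvents with an imaginary potential. The idea that dissipation confines such a problem to finitely many modes comes from work on enhanced dissipation, see Constantin et al.\ \cite{CKRZ}, and Wei \cite{We} for the resolvent approach. We combine it with the fact, familiar from multilinear harmonic analysis, that measures on $n$ transversal Lipschitz curves have an absolutely continuous convolution. This bounds the volume of the set of frequencies at which the Fourier transform can be large. The counterexample uses Riesz products and the orthogonality argument by which one proves their singularity, see \cite{Pe,Zy}.

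Section 2 contains the statements and Section 3 the proofs. Section 4 gives some examples.

\section{Main results}

For $t\in(0,\infty]$, let $V_t$ be the smallest linear subspace, and $H_t$ the smallest affine subspace, of $\R^n$ that contains $g(\xi_s)$ for almost every $s<t$. When $n=1$, we have $V_t=\R$ unless $g(\xi_s)$ vanishes a.e.\ on $(0,t)$, and $H_t=\R$ unless it is a.e.\ constant there. Our assumption is the following.

\medskip
\noindent{\bf (A)} {\it For every $t>0$, the law of $\xi_t$ has a bounded density.}
\medskip

By Plancherel's theorem and Fourier inversion, (A) holds if and only if $e^{-t\re\Psi}$ is integrable for every $t>0$. The Hartman--Wintner condition $\re\Psi(z)/\log|z|\to\infty$ is sufficient.

\begin{theorem}\label{main}
Assume (A), and let $g:\R^d\to\R^n$ be Borel.
\begin{itemize}
\item[i)] For every $t>0$ there is a function $k_t(x,a)$, lower semicontinuous in $a$, such that
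\[
\PP(\xi_t\in\dd x,\ I_t\in\dd a,\ H_t=\R^n)=k_t(x,a)\,\dd x\,\dd a.
\]
\item[ii)] For every $q\ge0$ there is a lower semicontinuous function $k$ such that
\[
\PP(I_{\ee_q}\in\dd a,\ V_{\ee_q}=\R^n)=k(a)\,\dd a.
\]
\end{itemize}
\end{theorem}

The rest of the law has the same structure in lower dimension. Below, Lebesgue measure on a single point means the Dirac mass.

\begin{corollary}\label{decomp}
Assume (A). The spaces $V_{\ee_q}$ and $H_t$ a.s.\ belong to deterministic countable families. On $\{V_{\ee_q}=V\}$, the law of $I_{\ee_q}$ is absolutely continuous with respect to Lebesgue measure on $V$. On $\{H_t=H\}$, the law of $I_t/t$ is absolutely continuous with respect to Lebesgue measure on $H$. In particular, for $n=1$ neither law has a singular continuous part.
\end{corollary}

Lamperti's transformation is the time change associated to $g(x)=e^x$. The next result covers every measurable clock.

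\begin{corollary}\label{timechange}
Assume (A), and let $g:\R^d\to[0,\infty)$ be Borel. For $a<a^*:=\sup\{I_t:C_t<\infty\}$ put $Z_a=\xi_{\tau(a)}$, where $\tau(a)=\inf\{t:I_t>a\}$. Then $\PP(Z_a\in\dd x,\,a<a^*)$ is absolutely continuous for every $a>0$.
\end{corollary}

We next describe what survives when the densities are unbounded.

\begin{theorem}\label{unbounded}
\begin{itemize}
\item[i)] Suppose that $\xi_t$ has a density for every $t>0$. Then, for all Borel $g$ and $q\ge0$, the Fourier transform of $\PP(I_{\ee_q}\in\dd a,\,V_{\ee_q}=\R^n)$ vanishes at infinity. In particular, this measure has no atoms.
\item[ii)] Suppose that the absolutely continuous part of $\Pi$ has infinite mass. Then Theorem \ref{main}, without the lower semicontinuity, and both corollaries hold even if (A) fails.
\end{itemize}
\end{theorem}

Part i) cannot be improved to absolute continuity.

\begin{theorem}\label{counter}
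There exist a subordinator $\xi$, such that $\xi_t$ has a density for every $t>0$, and a compact set $B\subset[0,1]$, such that the law of $\int_0^\infty\one_B(\xi_s)\,\dd s$ has a singular continuous part of mass at least $1/2$.
\end{theorem}

Theorem \ref{main} will be deduced from a result in which independence of the increments plays no role. Let $X$ be a Borel right process on a Lusin space $E$, with lifetime $\zeta$, shifts $\theta_t$ and semigroup $(P_t)$. Let $m$ be a $\sigma$-finite measure such that $mP_t\le m$ and $(P_t)$ is strongly continuous on the complex space $L^2(m)$, with generator $L$. For Borel $g:E\to\R^n$ and $t<\zeta$, define $I_t,C_t,V_t,H_t$ as before. For a random time $T\le\zeta$ we use left limits at $T$.

\medskip
\noindent{\bf (B)} {\it There is a self-adjoint operator $S\ge0$ on $L^2(m)$ such that
\begin{equation}\label{energy}
\|S^{1/2}\varphi\|^2\le\re\langle-L'\varphi,\varphi\rangle,\qquad \varphi\in D(L'),\quad L'\in\{L,L^*\},
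\end{equation}
and $e^{-tS}$ is bounded from $L^2(m)$ to $L^\infty(m)$ for every $t>0$.}
\medskip

It is part of (\ref{energy}) that $D(L')\subset D(S^{1/2})$. No bound on the antisymmetric part of $L$ is required. Call a finite measure on $E\times\R^n$ \emph{regular} if it has a density with respect to $m(\dd x)\dd a$ which is lower semicontinuous in $a$.

\begin{theorem}\label{markov}
Assume (B). Let $g$ be Borel and let $\mu$ be an initial law with $\mu P_t\ll m$ for all $t>0$.
\begin{itemize}
\item[i)] For $t>0$, the measure $\PP_\mu(X_t\in\dd x,\,I_t\in\dd a,\,H_t=\R^n)$ is regular.
\item[ii)] For $q>0$, the measure $\PP_\mu(X_{\ee_q}\in\dd x,\,I_{\ee_q}\in\dd a,\,V_{\ee_q}=\R^n)$ is regular.
\item[iii)] Let $T\le\zeta$ satisfy $T=t+T\circ\theta_t$ on $\{t<T\}$, as do the lifetime, first exit times and last passage times. Then $\PP_\mu(I_T\in\dd a,\,V_T=\R^n)$ is absolutely continuous.
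\end{itemize}
\end{theorem}

\section{Proofs}

We begin in the setting of Theorem \ref{markov}. The Lebesgue measure of a set $D$ is written $|D|$, and $\ee=\ee_1$. Let
\[
Q_r=\one_{[0,r]}(S),\qquad N(r)=1+\|Q_r\|_{L^2\to L^\infty}^2.
\]
Since $\|Q_r\|_{L^2\to L^\infty}\le e^{tr}\|e^{-tS}\|_{L^2\to L^\infty}$ for every $t>0$, assumption (B) gives
\begin{equation}\label{subexp}
\log N(r)=o(r),\qquad r\to\infty.
\end{equation}
We write (B$_0$) for the weaker assumption that (\ref{energy}) holds and $N(r)<\infty$ for all $r$. It is in force up to Proposition \ref{core}.

For a L\'evy process, take $m$ to be Lebesgue measure and $S$ the Fourier multiplier $\re\Psi$. Then (\ref{energy}) is an equality, and $N(r)=1+(2\pi)^{-d}|\{\re\Psi\le r\}|$. Clearly (A) implies (B). By the Riemann--Lebesgue lemma, the existence of transition densities implies (B$_0$).

Our substitute for continuity of $g$ comes from Lebesgue's differentiation theorem. Fix Borel sets $E_l\uparrow E$ of finite measure. A \emph{frame} consists of vectors $c_1,\dots,c_n\in\mathbb{Q}^n$, a rational $\delta>0$ and an integer $l\ge1$, such that
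\begin{equation}\label{frame}
\Big|\sum_js_jc_j\Big|\ge2\delta\sum_j|s_j|,\qquad s\in\R^n.
\end{equation}
There are countably many frames. To each we attach the events and sets
\begin{align*}
\Gamma_j&=\Big\{\zeta>1/l,\ \int_0^s|g(X_u)-c_j|\,\dd u\le\delta s\ \text{ for all }s\le1/l\Big\},\\
B_j&=\big\{x\in E_l:\ |g(x)-c_j|\le\delta,\ \PP_x(\Gamma_j)\ge1/2\big\},\qquad j=1,\dots,n.
\end{align*}

\begin{lemma}\label{found}
For any initial law, almost surely, the following holds for all $t<\zeta$ with $C_t<\infty$. We have $V_t=\R^n$ if and only if, for some frame, $X$ spends positive time in each of $B_1,\dots,B_n$ before $t$.
\end{lemma}

\begin{proof}
By (\ref{frame}), any vectors $v_j$ with $|v_j-c_j|\le\delta$ form a basis. This gives sufficiency.

For necessity, let $\Lambda$ be the event that $s^{-1}\int_0^s|g(X_u)-g(X_0)|\dd u\to0$ as $s\downarrow0$, and let $E^\circ=\{x:\PP_x(\Lambda)=1\}$. By Blumenthal's law, $\PP_x(\Lambda)=0$ off $E^\circ$. The Markov property and Fubini's theorem show that, a.s., $X_s\in E^\circ$ for almost every $s<\zeta$ at which $\theta_s^{-1}\Lambda$ occurs. By the differentiation theorem, this includes almost every $s<t$.

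If $V_t=\R^n$, the essential range of $s\mapsto g(X_s)$ on $(0,t)$ contains a basis $v_1,\dots,v_n$. Choose a rational $\delta>0$ with $|\sum s_jv_j|\ge3\delta\sum|s_j|$ for all $s\in\R^n$, and rational $c_j$ with $|c_j-v_j|<\delta$. Then (\ref{frame}) holds, and $X$ spends positive time before $t$ in $E^\circ\cap\{|g-c_j|<\delta\}$. Every point of this set belongs to $B_j$ for all large $l$, which proves the claim.
\end{proof}

Fix a frame. By a \emph{truncation} $\hat g$ we mean the projection of $g$ onto a closed ball centred at $0$ which contains $c_1,\dots,c_n$. Thus $|\hat g-c_j|\le|g-c_j|$. Put $\hat I_t=\int_0^t\hat g(X_s)\dd s$. For $\lambda\in\R^n$ and a bounded complex function $W$, let
\[
R(\lambda,W)=(1-L-i\lambda\cdot\hat g-W)^{-1}
\]
whenever the inverse exists. If $\re W\le0$, it exists, has norm at most $1$, and is given by the Feynman--Kac formula
\begin{equation}\label{FK}
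R(\lambda,W)\psi(x)=\EE_x\int_0^\zeta\exp\Big\{-t+i\lambda\cdot\hat I_t+\int_0^tW(X_s)\dd s\Big\}\psi(X_t)\,\dd t.
\end{equation}
The constants $C$ below may change from line to line. They never depend on $\hat g$ or $W$.

\begin{lemma}\label{transversal}
For $j=1,\dots,n$, let $\re W_j\le0$, and let $\psi_j,\psi_j'$ be bounded functions vanishing off $B_j$. Then
\[
\int_{\R^n}\prod_{j=1}^n\big|\langle R(\lambda,W_j)\psi_j,\psi_j'\rangle\big|^2\dd\lambda\le C\prod_{j=1}^n\|\psi_j\|_\infty^2\|\psi_j'\|_1^2.
\]
\end{lemma}

\begin{proof}
We may assume $\|\psi_j\|_\infty=\|\psi_j'\|_1=1$. By (\ref{FK}), the $j$th inner product is the Fourier transform of a complex measure $\nu_j$ on $\R^n$. Let $G_j$ be the set of times $t$ at which $\theta_t^{-1}\Gamma_j$ occurs. Since $\one_{B_j}(x)\le2\PP_x(\Gamma_j)$, the Markov property gives
\[
|\nu_j|(\dd a)\le2\int m(\dd x)|\psi_j'(x)|\,\EE_x\int_{G_j}e^{-t}\one_{\{\hat I_t\in\dd a\}}\dd t.
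\]
In particular $|\nu_j|$ has mass at most $2$.

Take $n$ paths, the $j$th with functional $\hat I^{(j)}$ and time set $G_j$, and put $\Phi(t)=\sum_j\hat I^{(j)}_{t_j}$ for $t\in G_1\times\dots\times G_n$. If two such points $t,t'$ lie in a cube of side $1/l$, then
\[
\big|\hat I^{(j)}_{t_j}-\hat I^{(j)}_{t_j'}-(t_j-t_j')c_j\big|\le\delta|t_j-t_j'|.
\]
By (\ref{frame}), $|\Phi(t)-\Phi(t')|\ge\delta|t-t'|$. So on each cube $\Phi$ has a Lipschitz inverse, and maps Lebesgue measure to a measure with density at most $\delta^{-n}$. We sum over a grid of cubes with the weight $e^{-t_1-\dots-t_n}$, and average over independent paths. It follows that $\nu_1*\dots*\nu_n$ has a density bounded by $(2/\delta)^n(1-e^{-1/l})^{-n}$. Its $L^1$ norm is at most $2^n$, so Plancherel's theorem concludes the proof.
\end{proof}

The next lemma reduces the norm of a resolvent to finitely many of these inner products.

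\begin{lemma}\label{rank}
Let $m(B)<\infty$ and $r\ge1$. There is an orthonormal family $(\psi_i)$ of at most $rm(B)N(r)$ functions, vanishing off $B$ and bounded by $rN(r)^{1/2}$, with the following property. For all $\hat g$, $\lambda$ and $W$ with $\re W\le0$, the operator $R=R(\lambda,W)$ satisfies
\[
\|\one_BR\one_B\|\le\frac8r+2\Big(\sum_{i,i'}|\langle R\psi_i,\psi_{i'}\rangle|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For an orthonormal basis $(f_i)$ of $L^2(m)$ we have $\sum_i|Q_rf_i|^2\le N(r)$ a.e. Hence $\one_BQ_r\one_B$ has trace at most $m(B)N(r)$. Let the $\psi_i$ be its eigenfunctions with eigenvalue greater than $1/r$. The bounds on their number and size follow. If $P$ is the projection onto their span, then $\|(1-P)\one_BQ_r\|\le r^{-1/2}$. Moreover $\|(1-Q_r)\varphi\|\le r^{-1/2}\|S^{1/2}\varphi\|$, so that
\[
\|(1-P)\one_B\varphi\|^2\le\frac2r\big(\|\varphi\|^2+\|S^{1/2}\varphi\|^2\big).
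\]
Let $U=\one_BR\one_B$ and $\varphi=R\one_Bf$. By (\ref{energy}), the last bracket is at most $\re\langle f,Uf\rangle$. Thus $\|(1-P)U\|^2\le2\|U\|/r$. The same argument for $R^*$ gives the same bound for $\|U(1-P)\|^2$. Therefore
\[
\|U\|\le\|PUP\|+2\sqrt{2\|U\|/r}\le\|PUP\|+\frac{\|U\|}2+\frac4r.
\]
It remains to bound $\|PUP\|$ by its Hilbert--Schmidt norm.
\end{proof}

Now fix finitely many frames and list all their sets as $B_1,\dots,B_M$. Put $b=(\one_{B_1},\dots,\one_{B_M})$ and $Y_t=\int_0^tb(X_s)\dd s$. Let $\mathcal O\subset\R^M$ be the open set of vectors for which the $n$ coordinates belonging to at least one frame are all positive. Given $\eps>0$ and $F\in C_c^\infty(\mathcal O)$ with $0\le F\le1$, define
\[
K_\lambda\psi(x)=\EE_x\int_0^\zeta e^{-t+i\lambda\cdot I_t-\eps C_t}F(Y_t)\psi(X_t)\,\dd t,
\]
the integrand being zero when $C_t=\infty$. On $L^2(m)$ we have $\|K_\lambda\|\le1$ and $\|K_\lambda-K_{\lambda'}\|\le|\lambda-\lambda'|/\eps$. The following is our main estimate.

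\begin{lemma}\label{decay}
Under (B$_0$), $\|K_\lambda\|\to0$ as $|\lambda|\to\infty$. Under (B), $\int_{\R^n}\|K_\lambda\|\dd\lambda<\infty$.
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $B_1,\dots,B_n$ belong to one frame and that $y_1,\dots,y_n\ge\eta>0$ on the support of $F$. Take a truncation $\hat g$, and define $\hat K_\lambda$ by using $\hat g$ in place of $g$ in $I_t$ and $C_t$. For $z\in\mathbb C^M$ put
\[
R_\lambda(z)=R(\lambda,z\cdot b-\eps|\hat g|),\qquad \widetilde F(z)=\int e^{-z\cdot y}F(y)\,\dd y.
\]
Fourier inversion and (\ref{FK}) give
\begin{equation}\label{inversion}
\hat K_\lambda=(2\pi)^{-M}\int_{\R^M}\widetilde F(i\tau)R_\lambda(i\tau)\,\dd\tau.
\end{equation}
Fix $r,\sigma\ge1$. Call $\lambda$ \emph{exceptional} if, for every $j\le n$, there is $\tau^j\in[-\sigma,\sigma]^M$ with $\|\one_{B_j}R_\lambda(i\tau^j)\one_{B_j}\|>11/r$. We first bound the volume of the exceptional set, then bound $\hat K_\lambda$ outside it, and finally choose $\sigma$.

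\emph{Step 1.} By the resolvent identity, $\|R_\lambda(i\tau)-R_\lambda(i\tau')\|\le\sum_j|\tau_j-\tau_j'|$. If we replace $11/r$ by $10/r$, we may therefore take the $\tau^j$ in a fixed net of at most $C(\sigma r)^M$ points. Let $(\psi_i^j)_i$ be the family given by Lemma \ref{rank} for $B_j$. For an exceptional $\lambda$, some $n$-tuple of net points satisfies
\[
\prod_{j=1}^n\sum_{i,i'}\big|\langle R_\lambda(i\tau^j)\psi_i^j,\psi_{i'}^j\rangle\big|^2>r^{-2n}.
\]
For a fixed $n$-tuple, the product expands into at most $C(rN(r))^{2n}$ terms. By Lemma \ref{transversal}, each has integral in $\lambda$ at most $C(r^2N(r))^n$. By Markov's inequality, the exceptional set has measure at most
\[
C(\sigma r)^{nM}\big(r^2N(r)\big)^{3n}.
\]

\emph{Step 2.} If $\lambda$ is not exceptional, there is $j\le n$ with $\|\one_{B_j}R_\lambda(i\tau)\one_{B_j}\|\le11/r$ for all $\tau\in[-\sigma,\sigma]^M$. Let $u_j$ be the $j$th unit vector. For such $\tau$ and $0\le s\le r/22$, the Neumann series
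\[
R_\lambda(i\tau+su_j)=R_\lambda(i\tau)\sum_{h\ge0}\big(s\one_{B_j}R_\lambda(i\tau)\big)^h
\]
converges, and its norm is at most $1+2s\le2r$. The resolvent is analytic in $z$ where it exists. Also, integration by parts gives, for every $p\ge1$,
\[
|\widetilde F(i\tau+su_j)|\le C_p\,e^{-\eta s}(1+|\tau|)^{-p-M},\qquad s\ge0.
\]
The part of (\ref{inversion}) outside the cube $[-\sigma,\sigma]^M$ has norm at most $C_p\sigma^{-p}$. Inside the cube, apply Cauchy's theorem in $z_j$ to the rectangle $[0,r/22]+i[-\sigma,\sigma]$. The horizontal sides contribute at most $C_pr^2\sigma^{-p}$. The right side contributes at most $Cre^{-\kappa r}$, where $\kappa=\eta/22$. Together with Step 1, this yields
\begin{equation}\label{levels}
\Big|\Big\{\lambda:\|\hat K_\lambda\|>C_pr^2\big(e^{-\kappa r}+\sigma^{-p}\big)\Big\}\Big|\le C(\sigma r)^{nM}\big(r^2N(r)\big)^{3n}.
\end{equation}

\emph{Step 3.} Let the radius of truncation tend to infinity. By dominated convergence, $\hat K_\lambda\psi\to K_\lambda\psi$ a.e.\ for each $\psi\in L^2(m)$. Hence $\|K_\lambda\|\le\liminf\|\hat K_\lambda\|$, and by Fatou's lemma (\ref{levels}) holds for $K_\lambda$.

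Under (B$_0$), every set $\{\lambda:\|K_\lambda\|>\beta\}$ with $\beta>0$ thus has finite measure. As $\|K_\lambda\|$ is Lipschitz in $\lambda$, it tends to $0$. Under (B), take $p=4nM$ and $\sigma=e^{\kappa r/p}$. By (\ref{subexp}),
\[
\big|\{\lambda:\|K_\lambda\|>Cr^2e^{-\kappa r}\}\big|\le Ce^{\kappa r/2},\qquad r\ge1.
\]
Since $\|K_\lambda\|\le1$ and $\sum_{r\ge1}r^2e^{-\kappa r/2}<\infty$, integrability follows.
\end{proof}

We shall use two stability properties of regular measures.
\begin{itemize}
\item[(R1)] If $\nu_i\le\nu$ are regular and their masses tend to that of $\nu$, then $\nu$ is regular. Indeed, the supremum of their densities is a density of $\nu$.
\item[(R2)] Let $\nu$ be regular, and let $J(x,\dd y,\dd a')$ be a sub-Markov kernel. Under $\nu(\dd x,\dd a)J(x,\dd y,\dd a')$, the sum $a+a'$ has a lower semicontinuous density. If $\int m(\dd x)J(x,\cdot\,,\R^n)\le m$, then the law of $(y,a+a')$ is regular.
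\end{itemize}
Both parts of (R2) follow from Fatou's lemma, the second after disintegrating $m(\dd x)J(x,\dd y,\dd a')$ with respect to $y$.

For a finite measure $\rho$ on $E\times\R^n$, we write $\PP_\rho$ when $(X_0,I_0)$ has law $\rho$ and $I_t=I_0+\int_0^tg(X_s)\dd s$.

\begin{proposition}\label{core}
Let the first marginal of $\rho$ be absolutely continuous with respect to $m$, and put
\[
\nu(\dd x,\dd a)=\PP_\rho(X_\ee\in\dd x,\ I_\ee\in\dd a,\ V_\ee=\R^n).
\]
Under (B), $\nu$ is regular. Under (B$_0$),
\begin{equation}\label{raj}
\sup_{|\psi|\le1}\Big|\int\psi(x)e^{i\lambda\cdot a}\,\nu(\dd x,\dd a)\Big|\to0\qquad\text{as }|\lambda|\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
Property (\ref{raj}) passes to limits in total variation. By this and (R1), we may assume that the first marginal of $\rho$ has a bounded density $f$, so that $f\in L^2(m)$. For the same reason it suffices to treat the measures
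\[
\nu'(\dd x,\dd a)=\EE_\rho\big[e^{-\eps C_\ee}F(Y_\ee);\ X_\ee\in\dd x,\ I_\ee\in\dd a\big].
\]
Indeed, by Lemma \ref{found}, $\nu'\le\nu$, and the mass of $\nu'$ approaches that of $\nu$ when $\eps\downarrow0$, $F\uparrow\one_{\mathcal O}$ and the list of frames is exhausted.

The first marginal of $\nu'$ is absolutely continuous, so $\nu'(\dd x,\dd a)=m(\dd x)\nu'_x(\dd a)$. Let $w(x,\cdot)$ be the Fourier transform of $\nu'_x$. For bounded $\psi\in L^2(m)$,
\[
\Big|\int\psi(x)w(x,\lambda)\,m(\dd x)\Big|=\Big|\int e^{i\lambda\cdot a}K_\lambda\psi(x)\,\rho(\dd x,\dd a)\Big|\le\|f\|\,\|K_\lambda\|\,\|\psi\|.
\]
Thus $\|w(\cdot,\lambda)\|\le\|f\|\|K_\lambda\|$. Under (B), Lemma \ref{decay} and Minkowski's inequality show that $w(x,\cdot)$ is integrable for $m$-a.e.\ $x$. For such $x$, the measure $\nu'_x$ has a continuous density. Under (B$_0$), we obtain (\ref{raj}) for the restriction of $\nu'$ to $E_l\times\R^n$, and we let $l\to\infty$.
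\end{proof}

\begin{proof}[Proof of Theorem \ref{markov}]
An increasing union of subspaces of $\R^n$ equals one of them. So the linear or affine span over a time interval is already attained on a compact subinterval of its interior.

ii) A linear change of time reduces the claim to $q=1$. Apply Proposition \ref{core} with $\rho=\PP_\mu(X_s\in\dd x,\,I_s\in\dd a)$. By the Markov property, the law of $(X_\ee,I_\ee)$ is regular on the event that $\ee>s$ and the span over $(s,\ee)$ is $\R^n$. Let $s\downarrow0$ and use (R1).

i) First let $\rho$ be as in Proposition \ref{core}, and put $\nu_t=\PP_\rho(X_t\in\dd x,\,I_t\in\dd a,\,H_t=\R^n)$. The functional of $(1,g)$ is $(t,I_t)$, and its linear span is $\R^{n+1}$ exactly when $H_t=\R^n$. By the proposition, $e^{-t}\dd t\,\nu_t(\dd x,\dd a)$ has a density which is lower semicontinuous in $(t,a)$. Hence $\nu_t$ is regular for almost every $t$.

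Given any $t>0$, take such times $t_i\uparrow t$. By the Markov property at $t_i$ and (R2), the law of $(X_t,I_t)$ on $\{H_{t_i}=\R^n\}$ is regular. These measures increase to $\nu_t$, which is therefore regular. We pass from $\rho$ to $\mu$ as in ii).

iii) Put $I'=I_\ee+I_T\circ\theta_\ee$, so that $I'=I_T$ on $\{\ee<T\}$. Given a path with $V_T=\R^n$, the event $\{\ee<T,\,V_\ee=\R^n\}$ has positive conditional probability. Hence
\begin{equation}\label{dom}
\PP_\mu(I_T\in\dd a,\,V_T=\R^n)\ \ll\ \PP_\mu(I'\in\dd a,\,\ee<\zeta,\,V_\ee=\R^n).
\end{equation}
The right-hand side has a density by ii), the Markov property and (R2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since (A) implies (B), only the lower semicontinuity for $q=0$ remains. For $q>0$, the Markov property at $\ee_q$ and (R2) show that $\PP(I_\infty\in\dd a,\,V_{\ee_q}=\R^n)$ has a lower semicontinuous density. Take $\ee_q=\ee/q$. As $q\downarrow0$ along a sequence, these measures increase to the required one, and we take the supremum of the densities.
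\end{proof}

\begin{proof}[Proof of Corollary \ref{decomp}]
Let $\pi$ be the image under $g$ of a probability equivalent to Lebesgue measure. Put $\mathcal W_0=\{\{0\}\}$ and $D_0=\{0\}$. Inductively, let $\mathcal W_j$ consist of the $j$-dimensional subspaces $W$ with $\pi(W\setminus D_{j-1})>0$, and let $D_j$ be the union of $D_{j-1}$ and these subspaces. Every subspace $W'$ of dimension less than $j$ satisfies $\pi(W'\setminus D_{j-1})=0$. So the sets $W\setminus D_{j-1}$, $W\in\mathcal W_j$, are pairwise disjoint up to null sets, and $\mathcal W_j$ is countable. Also $\pi(D_n)=1$.

For $v\in D_j\setminus D_{j-1}$, let $W(v)$ be the first member of $\mathcal W_j$ containing $v$, and put $W(0)=\{0\}$. By the same observation, every subspace $V$ satisfies
\begin{equation}\label{generic}
\pi\{v\in V:\ W(v)\not\subset V\}=0.
\end{equation}
Let $s_1,s_2,\dots$ be independent and uniform on $(0,t)$, independent of $\xi$, and put $v_i=g(\xi_{s_i})$. Since $\xi$ has transition densities, the law of $(v_1,\dots,v_h)$ is absolutely continuous with respect to $\pi^{\otimes h}$. For each $i$, almost surely, $v_i\in V_t$ and $V_t$ is spanned by finitely many $v_{i'}$ with $i'\ne i$. By (\ref{generic}), $W(v_i)\subset V_t$ a.s. Thus $V_t$ is a finite sum of members of $\bigcup_j\mathcal W_j$.

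There are countably many such sums, and $V_{\ee_q}=V_t$ for some rational $t$. The same argument for $(1,g)$ handles $H_t$. For a fixed $V$ or $H$ of positive dimension, apply Theorem \ref{main} to the orthogonal projection of $g$ onto it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{timechange}]
For Borel $h\ge0$,
\[
\int_0^{a^*}h(Z_a,a)\,\dd a=\int_0^\infty h(\xi_t,I_t)\,g(\xi_t)\one_{\{0<I_t<\infty\}}\dd t.
\]
By Theorem \ref{markov} ii), the right-hand side vanishes a.s.\ if $h=0$ a.e. So, for any initial law, $Z_a$ is absolutely continuous for almost every $a$. Fix $a>0$. Choose $s\in(0,a)$ such that $Z_{a-s}$ is absolutely continuous under $\PP$, and $Z_s$ is absolutely continuous under a fixed initial law equivalent to Lebesgue measure. The strong Markov property at $\tau(a-s)$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded}]
i) Assumption (B$_0$) holds. The proof of Theorem \ref{markov} ii) extends (\ref{raj}) to the starting point $0$ and to every $q>0$. This settles the case $q>0$. For $q=0$, use $\psi(x)=\EE_x[e^{i\lambda\cdot I_\infty}]$ in (\ref{raj}). It shows that the Fourier transform of the right-hand side of (\ref{dom}), with $T=\infty$, vanishes at infinity. This property passes to the left-hand side, since the Radon--Nikodym derivative can be approximated in $L^1$ by trigonometric polynomials. Wiener's lemma excludes atoms.

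ii) Here $\xi$ has transition densities. It suffices to show that the measure $\nu$ of Proposition \ref{core} is absolutely continuous, because the subsequent proofs then apply with ``absolutely continuous'' in place of ``regular''.

Take $f\ge0$ with $f(x)\dd x\le\Pi(\dd x)$ and $\beta=\int f<\infty$. Write $\xi$ as the independent sum of a L\'evy process $\eta$ and a compound Poisson process with L\'evy density $f$, whose jumps we call marked. Consider the event that there are exactly $h\ge n$ marked jumps before $\ee$. They cut the path into pieces $(x_i+\eta^i_s,\,s<u_i)$, $0\le i\le h$. The joint law of these data is absolutely continuous with respect to the product measure under which $(x_0,I_0)$ has law $\rho$, the variables $x_1,\dots,x_h,u_0,\dots,u_h$ have Lebesgue measure, and the $\eta^i$ are copies of $\eta$. Moreover
\[
\xi_\ee=x_h+\eta^h_{u_h},\qquad I_\ee=I_0+\sum_{i=0}^h\int_0^{u_i}g(x_i+\eta^i_s)\,\dd s.
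\]
Vary $n$ of the durations $u_0,\dots,u_{h-1}$ and fix everything else. Then $\xi_\ee$ does not move. Where it is defined, $I_\ee$ is a.e.\ differentiable, with partial derivatives $g(x_i+\eta^i_{u_i})$. By the area formula, it maps Lebesgue measure on the set where these vectors are independent to an absolutely continuous measure. Integrating in $x_h$, we find that $(\xi_\ee,I_\ee)$ is absolutely continuous on the event that the vectors $g(\xi_{s-})$, at the marked times $s<\ee$, span $\R^n$.

If $V_\ee=\R^n$, there are rational balls $D_1,\dots,D_n$, each occupied by $g(\xi)$ for a positive time before $\ee$, such that any choice of $v_j\in D_j$ is a basis. Fix a ball $D$. By the compensation formula, the time that $g(\xi)$ spends in $D$ before the first marked $s$ with $g(\xi_{s-})\in D$ has mean at most $1/\beta$. So the probability that $D$ is occupied for a positive time before $\ee$, but no such $s<\ee$ exists, tends to $0$ as $\beta\to\infty$. Since $\beta$ can be arbitrarily large and there are countably many choices of balls, $\nu$ charges no null set.
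\end{proof}

We turn to the counterexample. Write $\chi(x)=e^{2\pi ix}$, and for $k\ge3$ put
\[
n_k=4^{k^2},\qquad d_k=4^{k^2-k},\qquad n_k^0=n_k,\qquad n_k^1=n_k-d_k.
\]
For $a\in\{0,1\}$, let $\pi_a$ be the Riesz product $\prod_k(1+\cos2\pi n_k^ax)$ on $[0,1)$. It is an atomless probability measure. Its Fourier coefficient at a finite sum $\sum s_kn_k^a$, with $s_k\in\{-1,0,1\}$, is $2^{-\sum|s_k|}$, and all other coefficients vanish \cite[Section V.7]{Zy}. We need three consequences.

First, $\pi_a$ charges every subinterval of $[0,1)$. Indeed, it is a nonzero trigonometric polynomial times an atomless measure of arbitrarily small period.

Secondly, consecutive terms of $d_3,n_3,d_4,n_4,\dots$ have ratio at least $4$, so the spectra of $\pi_0$ and $\pi_1$ meet only at $0$. Thus $\pi_0*\pi_1$ is uniform modulo $1$, and hence absolutely continuous on $\R$.

Thirdly, if $J_1,\dots,J_h$ are independent with laws $\pi_{a_1},\dots,\pi_{a_h}$, then the variables
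\begin{equation}\label{uncorr}
\chi\Big(\sum_{i\le h}n_k^{a_i}J_i\Big),\quad k\ge3,\qquad\text{are uncorrelated, with mean }2^{-h}.
\end{equation}

Put $A(\eta,B)=\int_0^\infty\one_B(\eta_s)\dd s$. Let $\eta,\eta'$ be subordinators with drift $1$, and let $B,B'\subset[0,1]$ be Borel, with $B$ a union of $h$ intervals. Then
\begin{equation}\label{stable}
|A(\eta,B)-A(\eta',B')|\le2h\sup_{s\le1}|\eta_s-\eta_s'|+|B\triangle B'|,
\end{equation}
because the passage times over a level in $[0,1]$ differ by at most the supremum.

Call $(\eta,B)$ \emph{elementary} if $B\subset[0,1]$ is a finite union of closed dyadic intervals, and $\eta$ has drift $1$ and L\'evy measure $f_0\pi_0+f_1\pi_1$ with $f_0,f_1$ bounded. The jumps of $\eta$ during $[0,1]$ go from $x_i$ to $y_i=x_i+J_i$ and carry a type $a_i\in\{0,1\}$. We call the $x_i$ and $y_i$ \emph{ends}. By the compensation formula,
\begin{equation}\label{ends}
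\PP(\text{some end lies in }D)\le C_\eta|D|.
\end{equation}
Let $\mathcal E(\eta,B)$ be the event that $\one_B(x_i)=\one_B(y_i)$ for all $i$.

\begin{lemma}\label{thin}
Let $(\eta,B)$ be elementary and $\eps>0$. There are a finite union of closed dyadic intervals $B'\subset B$ and an open set $O$ such that
\[
|B\setminus B'|<\eps,\qquad |O\cap[0,1]|<\eps,\qquad \PP\big(\mathcal E(\eta,B),\ A(\eta,B')\notin O\big)<\eps.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Choose $h$ and $l$ so that, with probability greater than $1-\eps/3$, there are at most $h$ jumps and their ends lie in the interiors of distinct dyadic intervals of length $2^{-l}$. Let $U_1,\dots,U_P$ list all unions of such closed intervals in $[0,1]$, including the empty one. On this event some $U_p$ is \emph{matched}: it contains all ends of type $1$ lying in $[0,1]$, and no end of type $0$.

Let $\mathcal K$ be any set of $K$ indices. Given their number and types, the $J_i$ are independent, with bounded densities relative to the $\pi_{a_i}$. By (\ref{uncorr}) and Chebyshev's inequality, the probability that there are at most $h$ jumps and that
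\begin{equation}\label{large}
\Big|\frac1K\sum_{k\in\mathcal K}\chi\Big(\sum_{i\in\mathcal J}n_k^{a_i}J_i\Big)\Big|\ge2^{-h-1}\quad\text{for every set $\mathcal J$ of jumps}
\end{equation}
fails is at most $C/K$, with $C$ independent of $\mathcal K$. Fix $K$ with $CP/K<\eps/3$ and $4^{h+2}P/K<\eps$. Put $\omega=2^{-h}/100$.

\emph{Step 2.} We thin $B$ in $PK$ successive operations, using each $U_p$ in $K$ of them. Suppose that the current set is $D$ and that we use $U$. Choose a new index $k$ so large that the boundary points of $D$ and $U$ lie in $d_k^{-1}\mathbb Z$. Cut $D\cap U$ into dyadic intervals of a length $w\le\omega/(2hn_k)$, and remove from each its last fraction $d_k/n_k$. Let $D'$ be the closure of what remains. Then $n_k|D'|=n_k|D|-d_k|D\cap U|$ is an integer, and for every interval $[x,y]$,
\begin{equation}\label{slope}
\Big|\,n_k|D'\cap[x,y]|-n_k|D\cap[x,y]|+d_k|D\cap U\cap[x,y]|\,\Big|\le\omega/h.
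\end{equation}
Let $B'$ be the final set, and $\mathcal K_p$ the set of indices used with $U_p$. Since $d_k/n_k\to0$, we may choose the successive indices so large that the following hold.
\begin{itemize}
\item We have $|B\setminus B'|<\eps$.
\item By (\ref{ends}), no end lies in $B\setminus B'$, with probability greater than $1-\eps/3$.
\item The total length removed after the operation with index $k$ is at most $\omega/n_k$.
\end{itemize}

\emph{Step 3.} Outside an event of probability less than $\eps$, there are at most $h$ jumps, some $U=U_p$ is matched, (\ref{large}) holds for $\mathcal K_p$, and no end lies in $B\setminus B'$. Suppose that $\mathcal E(\eta,B)$ also occurs, and consider an operation with index $k\in\mathcal K_p$. Since the drift is $1$,
\[
A(\eta,D')=|D'|-\sum_i|D'\cap[x_i,y_i]|.
\]
By the choice of $k$, we have modulo $1$
\begin{align*}
n_k|D\cap[x,y]|&\equiv n_k\big(y\one_D(y)-x\one_D(x)\big),\\
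d_k|D\cap U\cap[x,y]|&\equiv d_k\big(y\one_{D\cap U}(y)-x\one_{D\cap U}(x)\big).
\end{align*}
Each jump has either both ends outside $B$ or both ends in $D$. In the second case they lie in $U$ exactly when the type is $1$. By (\ref{slope}), $-n_kA(\eta,D')$ is within $\omega$ of $\sum_{i:x_i\in B}n_k^{a_i}J_i$ modulo $1$. By (\ref{stable}), $-n_kA(\eta,B')$ is within $2\omega$ of it. As $4\pi\omega<2^{-h-2}$, (\ref{large}) shows that $A(\eta,B')$ belongs to
\[
O=\bigcup_{p\le P}\Big\{v:\ \Big|\frac1K\sum_{k\in\mathcal K_p}\chi(-n_kv)\Big|>2^{-h-2}\Big\}.
\]
By orthogonality, $|O\cap[0,1]|\le4^{h+2}P/K<\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Start from $\eta^0_t=t$ and $B^0=[0,1]$. Suppose that $(\eta^j,B^j)$ is elementary and that $\PP(\mathcal E(\eta^j,B^j))>3/4$. Apply Lemma \ref{thin} with $\eps_j\le2^{-j}$, obtaining $B^{j+1}$ and $O_j$. If $\eps_j$ is small enough, the lemma and (\ref{ends}) give
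\[
\PP\big(A(\eta^j,B^{j+1})\in O_j\big)>3/4,\qquad \PP\big(\mathcal E(\eta^j,B^{j+1})\big)>3/4.
\]
Define $\eta^{j+1}$ by adding to $\eta^j$ two independent compound Poisson processes of rate $1$. Their jump laws are $\pi_0$ and $\pi_1$ conditioned on $(0,r_j)$, where $r_j\le2^{-j}$. Almost surely, the boundary of $B^{j+1}$ contains no end of $\eta^j$, and no position of $\eta^j$ at a new jump time. So $\PP(\mathcal E(\eta^{j+1},B^{j+1}))>3/4$ for small $r_j$, and the induction continues.

Let $\xi=\lim\eta^j$, which is a subordinator, and $B=\bigcap B^j$. Each $O_j$ is open. By (\ref{stable}), we can therefore choose the successive $\eps_j$ and $r_j$ so small that $\PP(A(\xi,B)\in O_j)>3/4$ for every $j$. Since $A(\eta^0,B^0)=1$, we can also ensure that $\PP(A(\xi,B)>0)>3/4$.

The set $(0,1]\cap\limsup O_j$ is Lebesgue null, and it contains $A(\xi,B)$ with probability at least $1/2$. On the other hand, let $t>0$. Almost surely there is a stage at which both added processes jump before $t$. Given the jump times, $\xi_t$ then has an independent summand whose law is absolutely continuous with respect to $\pi_0*\pi_1$. So $\xi_t$ has a density. Finally, by Theorem \ref{unbounded} i), $A(\xi,B)$ has no atoms in $(0,1]$.
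\end{proof}

\section{Examples}

\noindent{\bf Example 1.} Assumption (A) holds if $\Sigma$ is invertible, and for every genuinely $d$-dimensional stable process with an arbitrary drift. It is preserved by adding any independent L\'evy process. It thus covers the asymmetric Cauchy process and stable subordinators with drift, for which $|\Psi|/(1+\re\Psi)$ is unbounded. The gamma and variance gamma processes do not satisfy (A), but fall under Theorem \ref{unbounded} ii). Taken together, our results cover every real L\'evy process with an absolutely continuous L\'evy measure, except compound Poisson processes with or without drift.

\medskip
\noindent{\bf Example 2.} Let $D_0,\dots,D_n$ be any Borel partition of $\R^d$ and let $g=(\one_{D_1},\dots,\one_{D_n})$. Then $H_t=\R^n$ exactly when all $n+1$ sets are occupied for a positive time. Under (A), the vector of occupation times therefore has a lower semicontinuous density on the open simplex $\{a_j>0,\ \sum a_j<t\}$. Likewise, the total time spent in an arbitrary Borel set has a density on $(0,\infty)$. By Theorem \ref{counter}, this last statement can fail if the transition densities are unbounded.

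\medskip
\noindent{\bf Example 3.} Let $d=1$ and $g(x)=(e^{\beta_1x},\dots,e^{\beta_nx})$, with distinct nonzero $\beta_j$. A nontrivial linear combination of $1,e^{\beta_1x},\dots,e^{\beta_nx}$ has finitely many zeros, and under (A) the process takes infinitely many values on every set of times of positive measure. Hence $H_t=V_t=\R^n$ a.s. The $n$ exponential functionals then have a joint density at each fixed time, at each $\ee_q$ with $q>0$, and at infinity if they converge.

\medskip
\noindent{\bf Example 4.} A symmetric Dirichlet form which satisfies a Nash inequality has an ultracontractive semigroup \cite{CKS}. So (B) holds whenever the real parts of the forms of $-L$ and $-L^*$ dominate such a form. For a uniformly elliptic diffusion in divergence form with a divergence-free drift, (\ref{energy}) is the usual energy inequality, with $S$ a multiple of $-\Delta$. Whenever that inequality holds for $L$ and $L^*$, Theorem \ref{markov} applies, however large the drift may be.

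\end{document}
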